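\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Def}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\ot}{\otimes}
\newcommand{\gaf}{\tilde{\mathfrak{g}}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\FF}{\mathrm{F}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\E}{\mathsf{e}}
\newcommand{\Per}{\mathsf{P}}
\newcommand{\pf}{\mathsf{p}}
\newcommand{\qf}{\mathsf{q}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\begin{center}
{\Large\bf On the embedding theorem\\[2mm] for quantum loop algebras}

\vspace{12pt}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\noindent{\bf Abstract.}
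{\footnotesize The embedding theorem of Liashyk and Pakuliak produces, from the
$\LL$-operators of a quantum loop algebra of type $B^{(1)}_n$, $C^{(1)}_n$, $D^{(1)}_n$ or
$A^{(2)}_{N-1}$, matrices that satisfy the $\RR\LL\LL$ relations of rank $n-1$. We prove it
by Gaussian elimination. The relation of rank $n-1$ is a matrix element of the relation of
rank $n$, taken between two vectors with operator-valued components. The proof uses neither
fusion nor the Yang--Baxter equation.}

\section{Introduction}

The trigonometric $\RR$-matrices of the non-exceptional affine Lie algebras go back to
Jimbo \cite{Jimbo86}. Each of them defines a quantum loop algebra $U_q(\gaf)$ through
quadratic relations for two $\LL$-operators \cite{RS90}. Here $\gaf$ will be a loop algebra
of type $B^{(1)}_n$, $C^{(1)}_n$, $D^{(1)}_n$ or $A^{(2)}_{N-1}$.

The same algebra has a realization by currents \cite{D88}. Ding and Frenkel \cite{DF93}
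showed in type $A$ that the Gauss decomposition of the $\LL$-operators leads from one
realization to the other. In the remaining types this passage rests on an embedding theorem,
which reduces the commutation relations of the Gauss coordinates to algebras of small rank.
Jing, Liu and Molev proved such a theorem for Yangians \cite{JLM18} and for the untwisted
quantum affine algebras \cite{JLM20C,JLM20BD}. Liashyk and Pakuliak
\cite[Theorem~5.1]{LP21} proved it uniformly for the four series above, and later treated
$D^{(2)}_n$ \cite{LP24}.

The standard proof, introduced in \cite{JLM18} and followed in \cite{LP21}, is by fusion.
The entries of the smaller $\LL$-operator are expressed through quantum $2\times2$ minors
and are shown to commute with $\LL_{1,1}(u)$. A relation for the minors is then written in
$(\CC^N)^{\ot4}$, and its products of six $\RR$-matrices are simplified with the Yang--Baxter
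equation. This requires the value of the $\RR$-matrix at a special point, which can be a pole.
For orthosymplectic Yangians, Molev \cite{M24} avoided the pole by a long direct calculation.
Recently Hong and Tsymbaliuk \cite{HT26} showed that fusion still applies if one keeps track
of residues, and gave a graphical proof of the underlying ten-term matrix identity. Fusion is
also the method used for twisted Yangians in \cite{R26}.

Our proof stays in $\CC^N\ot\CC^N$ and uses the $\RR\LL\LL$ relation once. We multiply this
relation by a covector on the left and by a vector on the right. Their components are chosen
by Gaussian elimination so that only one block survives on each side, and the surviving blocks
form the relation of rank $n-1$. The only calculation with rational functions is the
identity \eqref{fshift}. No relation between the entries of the $\LL$-operators has to be
derived beforehand, and the spectral parameters are never specialized.

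Several ingredients are known. The entries of the smaller $\LL$-operator are quasideterminants
in the sense of Gelfand and Retakh \cite{GR91}. Gauss decompositions of the $\RR$-matrices
themselves were studied in \cite{KST95}. Formula \eqref{qshift} is equivalent to an identity
in \cite[Appendix~A]{LP21}. The construction of the two vectors, which replaces the fusion
argument, is new as far as we know.

Section~\ref{Rsect} recalls the $\RR$-matrix and proves the two properties of it that we
need. Sections~\ref{Asect} and~\ref{Gsect} introduce the algebra and the smaller
$\LL$-operators. In section~\ref{embed} we state the theorem and deduce it from two lemmas
of linear algebra, which are proved in appendix~\ref{app}.

\section{$\RR$-matrix for $U_q(\gaf)$}\label{Rsect}

We keep the conventions of \cite{LP21}. The parameter $q$ may be an indeterminate or any
nonzero complex number; for odd $N$ we fix a square root $q^{1/2}$. Write $\E_{ij}$ for the
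$N\times N$ matrix units and put $i'=N+1-i$. The type of $\gaf$ determines $N$, a parameter
$\xi$ and numbers $\bar\imath$ as follows:
\begin{equation}\label{Table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|c|}
\hline
\gaf&N&\xi&(\bar1,\ldots,\bar N)\\
\hline
B^{(1)}_n&2n+1&q^{1-2n}&(n-\frac12,\ldots,\frac12,0,-\frac12,\ldots,\frac12-n)\\
A^{(2)}_{2n}&2n+1&-q^{-1-2n}&(n-\frac12,\ldots,\frac12,0,-\frac12,\ldots,\frac12-n)\\
C^{(1)}_n&2n&q^{-2-2n}&(n,\ldots,1,-1,\ldots,-n)\\
D^{(1)}_n&2n&q^{2-2n}&(n-1,\ldots,1,0,0,-1,\ldots,1-n)\\
A^{(2)}_{2n-1}&2n&-q^{-2n}&(n-1,\ldots,1,0,0,-1,\ldots,1-n)\\
\hline
\end{array}
\end{equation}
Let $\varepsilon_i=-1$ if $\gaf=C^{(1)}_n$ and $i>n$, and $\varepsilon_i=1$ otherwise. Put
\[
f(u,v)=\frac{qu-q^{-1}v}{u-v},\qquad
\kappa_{ij}=\begin{cases}q^{-1},&i<j,\\ 1,&i=j,\\ q,&i>j,\end{cases}
\qquad \alpha_q=q-2+q^{-1},
\]
and
\begin{equation}\label{pq}
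\pf_{ij}=f(u,v)-\kappa_{ij},\qquad
\qf_{ij}=\varepsilon_i\varepsilon_j\,q^{\bar\imath-\bar\jmath}
\big(f(v\xi,u)-\kappa_{ij}-\alpha_q\,\delta_{ij}\delta_{ii'}\big).
\end{equation}
These are the coefficients used in \cite{LP21}, where $f-q^{-1}$ and $f-q$ are denoted by
$g$ and $\tilde g$.

\begin{Def}
The $\RR$-matrix of rank $n$ is
\begin{equation}\label{Rmat}
\RR^n=\RR^n(u,v)=\Id\ot\Id+\sum_{i,j=1}^N\pf_{ij}\ \E_{ij}\ot\E_{ji}
+\sum_{i,j=1}^N\qf_{ij}\ \E_{i'j'}\ot\E_{ij}\,.
\end{equation}
\end{Def}

We assume $N\geq3$. We need the following two properties.
\begin{itemize}
\item {\it Transposition symmetry.}
Let $\top$ be the ordinary transposition and let $\Per$ exchange the two tensor factors. Then
\begin{equation}\label{sym}
\Per\,(\RR^n)^\top\,\Per=\RR^n .
\end{equation}
Indeed, this operation fixes each term of the first sum in \eqref{Rmat}. In the second sum it
exchanges the terms labelled $(i,j)$ and $(j',i')$, and $\qf_{ij}=\qf_{j'i'}$ by \eqref{pq}.

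\item {\it Change of rank.}
Label the basis of $\CC^{N-2}$ by $2,\ldots,N-1$. Passing from $n$ to $n-1$ then preserves
$i'$, $\bar\imath$ and $\varepsilon_i$, and replaces $\xi$ by $q^2\xi$. So $\RR^{n-1}$ has the
same coefficients $\pf_{ij}$ as $\RR^n$. Its other coefficients are
\begin{equation}\label{qshift}
\qf_{ij}\big|_{\xi\to q^2\xi}=\qf_{ij}-\varphi^{-1}\,\qf_{iN}\,\qf_{Nj},\qquad 1<i,j<N,
\end{equation}
where $\varphi=f(v\xi,u)=1+\qf_{NN}$. Indeed,
$\qf_{iN}\qf_{Nj}=\varepsilon_i\varepsilon_j\,q^{\bar\imath-\bar\jmath}
(\varphi-q^{-1})(\varphi-q)$, and
\begin{equation}\label{fshift}
\begin{split}
\varphi-\frac{(\varphi-q^{-1})(\varphi-q)}{\varphi}&=q+q^{-1}-\frac1\varphi\\
&=\frac{q^2v\xi-q^{-2}u}{qv\xi-q^{-1}u}=f(q^2v\xi,u).
\end{split}
\end{equation}
\end{itemize}

\section{$\RR$-matrix formulation of $U_q(\gaf)$}\label{Asect}

The generators of $U=U_q(\gaf)$ are the coefficients of two $N\times N$ matrices
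$\LL^\pm(u)$ with entries
\[
\LL^\pm_{i,j}(u)=\sum_{m\geq0}\LL^\pm_{i,j}[\pm m]\,u^{\mp m}.
\]
For a matrix $X$ write $X_1=X\ot\Id$ and $X_2=\Id\ot X$. The generators satisfy
\begin{equation}\label{zero}
\LL^+_{j,i}[0]=\LL^-_{i,j}[0]=0\quad(i<j),\qquad
\LL^\pm_{i,i}[0]\,\LL^\mp_{i,i}[0]=1
\end{equation}
and
\begin{equation}\label{RLL}
\RR^n(u,v)\ \LL^\mu(u)_1\ \LL^\nu(v)_2=\LL^\nu(v)_2\ \LL^\mu(u)_1\ \RR^n(u,v),
\qquad\mu,\nu=\pm.
\end{equation}
The $\RR$-matrix is expanded in $v/u$ if $(\mu,\nu)=(+,-)$, in $u/v$ if $(\mu,\nu)=(-,+)$,
and in either ratio if $\mu=\nu$. In \cite{LP21} certain central series are also set equal
to~$1$. We never use this, so our results hold with or without these extra relations.

Fix $\mu$, $\nu$ and the expansion. Then \eqref{RLL} is an identity of matrices over a ring
$\cA$ of power series in two variables. For the expansion in $v/u$ we take
\[
\cA=U[[u^{-1},v]],\qquad U[[v^{-1},v/u]],\qquad U[[u,v/u]]
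\]
when $(\mu,\nu)=(+,-)$, $(+,+)$, $(-,-)$, respectively. For the expansion in $u/v$ the roles
of $(u,\mu)$ and $(v,\nu)$ are exchanged. The entries of $\RR^n$ are central in $\cA$. The
series $\varphi$ is invertible, since its constant term is $q^{\pm1}$.

Call a square matrix over $\cA$ \emph{regular} if all its upper left square corners are
invertible. By \eqref{zero}, the constant term of each such corner of an $\LL$-operator is
triangular with invertible diagonal entries. Hence the $\LL$-operators and their transposes
are regular.

\section{Gauss coordinates}\label{Gsect}

The Gauss decomposition used in \cite{LP21} is
\[
\LL^\pm_{i,j}(u)=\sum_{\ell\leq\min(i,j)}\FF^\pm_{j,\ell}(u)\,k^\pm_\ell(u)\,\EE^\pm_{\ell,i}(u),
\qquad \FF^\pm_{i,i}(u)=\EE^\pm_{i,i}(u)=1.
\]
Dropping the term $\ell=1$ and the outer rows and columns leaves the $(N-2)\times(N-2)$
matrix $\MM^\pm(u)$ with entries
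\begin{equation}\label{M}
\MM^\pm_{i,j}(u)=\LL^\pm_{i,j}(u)-\LL^\pm_{1,j}(u)\,\LL^\pm_{1,1}(u)^{-1}\,\LL^\pm_{i,1}(u),
\qquad 1<i,j<N.
\end{equation}

For a regular $N\times N$ matrix $Z$ put
\[
\sigma(Z)=\big(Z_{ij}-Z_{i1}Z_{11}^{-1}Z_{1j}\big)_{1<i,j<N}\,.
\]
Then \eqref{M} reads $\MM^\pm(u)^\top=\sigma\big(\LL^\pm(u)^\top\big)$.

The matrix $\sigma(Z)$ describes one step of Gaussian elimination. Let
$z=(z_2,\ldots,z_{N-1})$ have entries in $\cA$, and regard it as a column or as a row. Then
\begin{equation}\label{elim}
Z\begin{pmatrix}s\\ z\\ 0\end{pmatrix}=\begin{pmatrix}0\\ \sigma(Z)\,z\\ \ast\end{pmatrix},
\qquad
(t,\ z,\ 0)\,Z=(0,\ z\,\sigma(Z),\ \ast)
\end{equation}
for $s=-\sum_kZ_{11}^{-1}Z_{1k}z_k$ and $t=-\sum_kz_kZ_{k1}Z_{11}^{-1}$. Here and below a
star stands for entries that we do not specify.

\section{Embedding theorem}\label{embed}

The first assertion below is \cite[Theorem~5.1]{LP21}. The second concerns the order of
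factors used in \cite{JLM20C,JLM20BD}.

\begin{thm}\label{main}
Let $\gaf$ be of type $B^{(1)}_n$, $C^{(1)}_n$, $D^{(1)}_n$ or $A^{(2)}_{N-1}$. For all
$\mu,\nu=\pm$, relations \eqref{zero} and \eqref{RLL} imply
\begin{equation}\label{RMM}
\RR^{n-1}(u,v)\ \MM^\mu(u)_1\ \MM^\nu(v)_2=\MM^\nu(v)_2\ \MM^\mu(u)_1\ \RR^{n-1}(u,v).
\end{equation}
The same relation holds with $\sigma(\LL^\pm(u))$ in place of $\MM^\pm(u)$.
\end{thm}

We display a vector or covector in $\CC^N\ot\CC^N$ with components $w_{ij}\in\cA$ as an
$N\times N$ array in square brackets. The row index $i$ refers to the first tensor factor
and the column index $j$ to the second. Thus $X_1$ acts on each column of the array
separately, and $Y_2$ acts on each row separately. Matrix entries multiply vectors from the
left and covectors from the right. The pairing of a covector $\lambda$ with a vector $\rho$ is
$\sum_{i,j}\lambda_{ij}\rho_{ij}$.

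Cut the arrays into blocks of sizes $1$, $N-2$, $1$. Given a vector $x$ and a covector $y$ in
$\CC^{N-2}\ot\CC^{N-2}$, we extend them to a vector and a covector of the form
\begin{equation}\label{shape}
\rho=\begin{bmatrix}\ast&\ast&a\\ \ast&x&0\\ 0&0&0\end{bmatrix},\qquad
\lambda=\begin{bmatrix}\ast&\ast&b\\ \ast&y&0\\ 0&0&0\end{bmatrix}.
\end{equation}
The first lemma chooses $a$ and $b$, and the second chooses the stars.

\begin{lemma}\label{lemR}
There are $a,b\in\cA$ such that, for all values of the stars in \eqref{shape},
\begin{equation}\label{shapeR}
\RR^n\rho=\begin{bmatrix}\ast&\ast&0\\ \ast&\RR^{n-1}x&0\\ \ast&0&0\end{bmatrix},\qquad
\lambda\,\RR^n=\begin{bmatrix}\ast&\ast&0\\ \ast&y\,\RR^{n-1}&0\\ \ast&0&0\end{bmatrix}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lemL}
Let $X$ and $Y$ be any regular $N\times N$ matrices over $\cA$. For all $a,b\in\cA$, the
stars in \eqref{shape} can be chosen so that
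\begin{equation}\label{shapeL}
\begin{split}
X_1Y_2\,\rho&=\begin{bmatrix}0&0&\ast\\ 0&\sigma(X)_1\sigma(Y)_2\,x&\ast\\ 0&\ast&\ast\end{bmatrix},\\[2mm]
\lambda\,Y_2X_1&=\begin{bmatrix}0&0&\ast\\ 0&y\,\sigma(Y)_2\sigma(X)_1&\ast\\ 0&\ast&\ast\end{bmatrix}.
\end{split}
\end{equation}
\end{lemma}

Both lemmas are proved in appendix~\ref{app}.

\begin{proof}[Proof of theorem~\ref{main}]
Let $X$ and $Y$ be regular matrices such that
\begin{equation}\label{RXY}
\RR^n\,X_1Y_2=Y_2X_1\,\RR^n .
\end{equation}
Choose $\rho$ and $\lambda$ as in the two lemmas. Then
\[
(\lambda\,\RR^n)\,(X_1Y_2\,\rho)=(\lambda\,Y_2X_1)\,(\RR^n\rho).
\]
Outside the central block, each star in \eqref{shapeR} faces a zero in \eqref{shapeL}. So
only the central block contributes to either pairing:
\[
y\ \RR^{n-1}\,\sigma(X)_1\sigma(Y)_2\ x=y\ \sigma(Y)_2\sigma(X)_1\,\RR^{n-1}\ x .
\]
Since $x$ and $y$ are arbitrary, the pair $(\sigma(X),\sigma(Y))$ satisfies \eqref{RXY} in
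rank $n-1$. Taking $(X,Y)=(\LL^\mu(u),\LL^\nu(v))$ proves the second assertion.

For the first, observe that if $(X,Y)$ satisfies \eqref{RXY}, then so does $(Y^\top,X^\top)$.
Indeed, each entry of $X_1Y_2$ or $Y_2X_1$ is a single product and the entries of $\RR^n$ are
central, so the transpose of \eqref{RXY} is
\[
X_1^\top Y_2^\top\,(\RR^n)^\top=(\RR^n)^\top\,Y_2^\top X_1^\top ;
\]
now conjugate by $\Per$ and use \eqref{sym}. We may therefore take
$(X,Y)=(\LL^\nu(v)^\top,\LL^\mu(u)^\top)$ above. It follows that
$(\MM^\nu(v)^\top,\MM^\mu(u)^\top)$ satisfies \eqref{RXY} in rank $n-1$. The same observation
in rank $n-1$ gives \eqref{RMM}.
\end{proof}

\begin{remark}
By \eqref{zero} and \eqref{M}, $\MM^\pm_{i,j}[0]=\LL^\pm_{i,j}[0]$. Hence the matrices
$\MM^\pm(u)$ satisfy \eqref{zero} as well, and the theorem can be iterated. As in \cite{LP21},
the theorem is a statement about commutation relations; injectivity of the resulting
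homomorphism is not part of it.
\end{remark}

\begin{remark}
The fusion argument of \cite{LP21} uses $\RR^n(1,q^2)$. This value is undefined when
$\xi=q^{-2}$, which happens for $D^{(1)}_2$. The proof above covers this case with no change.
\end{remark}

\begin{remark}
The element $b$ is determined by the $\RR$-matrix on the left of \eqref{RXY}, and $a$ by the
one on the right. These two matrices may therefore have different spectral parameters and
different scalar factors, as they do at nonzero central charge. The parameters and factors
pass unchanged to the relation of rank $n-1$.
\end{remark}

\section*{Conclusion}

The embedding theorem follows by applying Gaussian elimination to every factor of the
$\RR\LL\LL$ relation. In the $\LL$-operators the pivot is $\LL_{1,1}$, and elimination gives
the smaller $\LL$-operators. In the $\RR$-matrix the pivot is the diagonal entry $f(v\xi,u)$
labelled by the pair $(1,N)$, and elimination gives the shift $\xi\to q^2\xi$.
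Lemma~\ref{lemL} involves no $\RR$-matrix, so to reduce \eqref{RXY} for another $\RR$-matrix
one needs only the analogue of lemma~\ref{lemR}.

\appendix

\section{Proofs of lemmas~\ref{lemR} and~\ref{lemL}}\label{app}

\begin{proof}[Proof of lemma~\ref{lemR}]
All sums below run over $1<k<N$. Since $\rho_{1N}=a$, $\lambda_{1N}=b$ and
$\rho_{N1}=\lambda_{N1}=0$, formula \eqref{Rmat} gives
\begin{align*}
(\RR^n\rho)_{ij}&=\rho_{ij}+\pf_{ij}\,\rho_{ji}
+\delta_{ij'}\Big(\qf_{jN}\,a+\sum_k\qf_{jk}\,x_{k'k}\Big),\\
(\lambda\,\RR^n)_{ij}&=\lambda_{ij}+\lambda_{ji}\,\pf_{ji}
+\delta_{ij'}\Big(b\,\qf_{Nj}+\sum_ky_{k'k}\,\qf_{kj}\Big).
\end{align*}
If one of $i,j$ equals $N$ and the other is greater than $1$, every term vanishes. Since
$1+\qf_{NN}=\varphi$, the components with $(i,j)=(1,N)$ vanish for
\[
a=-\varphi^{-1}\sum_k\qf_{Nk}\,x_{k'k},\qquad
b=-\varphi^{-1}\sum_ky_{k'k}\,\qf_{kN}.
\]
For these values and $1<i,j<N$, the two brackets become
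\[
\sum_k\big(\qf_{jk}-\varphi^{-1}\qf_{jN}\qf_{Nk}\big)\,x_{k'k},\qquad
\sum_ky_{k'k}\,\big(\qf_{kj}-\varphi^{-1}\qf_{kN}\qf_{Nj}\big).
\]
By \eqref{qshift}, the central blocks are $\RR^{n-1}x$ and $y\,\RR^{n-1}$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lemL}]
Put $z=\sigma(Y)_2\,x$. We arrange that
\[
\begin{bmatrix}\ast&\ast&a\\ \ast&x&0\\ 0&0&0\end{bmatrix}
\ \xrightarrow{\ Y_2\ }\
\begin{bmatrix}0&s&\ast\\ 0&z&\ast\\ 0&0&0\end{bmatrix}
\ \xrightarrow{\ X_1\ }\
\begin{bmatrix}0&0&\ast\\ 0&\sigma(X)_1\,z&\ast\\ 0&\ast&\ast\end{bmatrix}.
\]
In the second arrow $X$ acts on the columns. The first column is zero and stays zero. For
each middle column, the first formula in \eqref{elim} with $Z=X$ supplies a top entry for
which the image has the displayed form. This defines $s=(s_2,\ldots,s_{N-1})$.

In the first arrow $Y$ acts on the rows. The last row is zero and stays zero. For each middle
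row, the same formula with $Z=Y$ supplies a first entry $\rho_{i1}$ for which the image has
the displayed form. For the first row we need
\[
\sum_{k=1}^{N-1}Y_{jk}\,\rho_{1k}=s_j-Y_{jN}\,a,\qquad 1\leq j\leq N-1,
\]
where $s_1=0$. This system has a solution because the upper left $(N-1)\times(N-1)$ corner of
$Y$ is invertible. This proves the first equality in \eqref{shapeL}.

In $\lambda\,Y_2X_1$, too, the matrix $Y$ acts first, on the rows, and $X$ acts second, on the
columns. So the same diagram applies, with $b$ and $y$ in place of $a$ and $x$, with
$z=y\,\sigma(Y)_2$, and with final central block $z\,\sigma(X)_1$. The entries $s_j$ and
$\lambda_{i1}$, $1<i,j<N$, now come from the second formula in \eqref{elim}. The first row
solves $\sum_{k<N}\lambda_{1k}Y_{kj}=s_j-b\,Y_{Nj}$ for $j<N$, which involves the same
invertible corner of $Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Jimbo86}
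M.~Jimbo, \emph{Quantum $R$ matrix for the generalized Toda system},
Comm. Math. Phys. {\bf 102} (1986), 537--547.

\bibitem{RS90}
N.~Reshetikhin and M.~Semenov-Tian-Shansky, \emph{Central extensions of quantum current
groups}, Lett. Math. Phys. {\bf 19} (1990), 133--142.

\bibitem{D88}
V.~Drinfeld, \emph{A new realization of Yangians and of quantum affine algebras},
Soviet Math. Dokl. {\bf 36} (1988), 212--216.

\bibitem{DF93}
J.~Ding and I.~Frenkel, \emph{Isomorphism of two realizations of quantum affine algebra
$U_q(\widehat{\mathfrak{gl}}(n))$}, Comm. Math. Phys. {\bf 156} (1993), 277--300.

\bibitem{JLM18}
N.~Jing, M.~Liu and A.~Molev, \emph{Isomorphism between the $R$-matrix and Drinfeld
presentations of Yangian in types $B$, $C$ and $D$},
Comm. Math. Phys. {\bf 361} (2018), 827--872.

\bibitem{JLM20C}
N.~Jing, M.~Liu and A.~Molev, \emph{Isomorphism between the $R$-matrix and Drinfeld
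presentations of quantum affine algebra: type $C$},
J. Math. Phys. {\bf 61} (2020), 031701; arXiv:1903.00204.

\bibitem{JLM20BD}
N.~Jing, M.~Liu and A.~Molev, \emph{Isomorphism between the $R$-matrix and Drinfeld
presentations of quantum affine algebra: types $B$ and $D$},
SIGMA {\bf 16} (2020), 043; arXiv:1911.03496.

\bibitem{LP21}
A.~Liashyk and S.~Z.~Pakuliak, \emph{On the R-matrix realization of quantum loop algebras},
SciPost Phys. {\bf 12} (2022), 146; arXiv:2106.10666. Numbering refers to the arXiv text.

\bibitem{LP24}
A.~Liashyk and S.~Pakuliak, \emph{On the R-matrix realization of the quantum loop algebra.
The case of $U_q(D^{(2)}_n)$}, arXiv:2409.02021.

\bibitem{M24}
A.~Molev, \emph{A Drinfeld-type presentation of the orthosymplectic Yangians},
Algebr. Represent. Theory {\bf 27} (2024), 469--494.

\bibitem{HT26}
K.~Hong and A.~Tsymbaliuk, \emph{Rank reduction in orthosymplectic types}, arXiv:2610.37460.

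\bibitem{R26}
V.~Regelskis, \emph{Twisted Yangians of split types BI, CI, DI and Drinfeld type current
relations}, arXiv:2607.14692.

\bibitem{GR91}
I.~Gelfand and V.~Retakh, \emph{Determinants of matrices over noncommutative rings},
Funct. Anal. Appl. {\bf 25} (1991), 91--102.

\bibitem{KST95}
S.~Khoroshkin, A.~Stolin and V.~Tolstoy, \emph{Gauss decomposition of trigonometric
R-matrices}, arXiv:hep-th/9404038.

\end{thebibliography}

\end{document}
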